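\documentclass[12pt,prd,tightenlines,nofootinbib]{revtex4-2}
\usepackage{bm,amsmath,amssymb}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}

\begin{document}
\title{Quark and resonant $Z$ boson mechanisms of Higgs boson decay\\ to a pair of S- and P-wave $B_c$ mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the amplitudes of Higgs boson decay to two $B_c$ mesons with the relative momenta of the quarks retained in the propagators. Earlier calculations omitted this dependence and found the $ZZ$ mechanism negligible. Both points change the widths at leading order. The complete quark mechanism opens the channel ${}^3S_1+{}^3P_2$ and raises two other P-wave widths more than thirtyfold. In the $ZZ$ mechanism one boson is resonant, and the amplitude is an overlap integral of the two radial wave functions instead of a product of their values at the origin. This mechanism is comparable to the quark one and violates parity, so all eleven S+S and S+P channels are open. The decay $H\to B_c^\pm B_c^{*\mp}$, previously considered forbidden, has a branching fraction of about $10^{-10}$. The leading-order width summed over the S+P channels is about thirteen times the published nonrelativistic value.
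\end{abstract}

\maketitle

\section{Introduction}

Exclusive decays of the Higgs boson test its couplings together with the theory of quark bound states. Their status is reviewed in \cite{review}. The decay to two quarkonia was considered in \cite{keung}. Kartvelishvili, Luchinsky and Novoselov \cite{kln} treated pairs of vector mesons with hidden flavour in the light-cone formalism. They wrote the $ZZ$ and gluon-gluon amplitudes as convolutions with distribution amplitudes, and observed that quark motion washes out the peak at $M_H=2M_Z$. Further mechanisms and corrections for these final states were studied in \cite{hidden}.

For mesons with open beauty and charm, the decays to $B_cB_c$ and $B_c^*B_c^*$ were calculated with relativistic and one-loop corrections by Belov {\it et al.} \cite{belov}. Faustov, Martynenko and Martynenko \cite{fmm} extended the relativistic calculation to one S-wave and one P-wave meson. Both papers use the quark mechanism, in which the Higgs boson creates one quark pair and a gluon creates the other. Both estimate the $ZZ$ contribution to be two orders of magnitude smaller. The decay to $B_cB_c^*$ is stated to be forbidden in \cite{belov}, and three of the eight S+P amplitudes vanish in \cite{fmm}.

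In these calculations the denominators of the propagators are taken at zero relative momentum ${\bf p}$, with an error assumed to be of order $|{\bf p}|/M_H$. The boost of the mesons, however, makes the error of order $|{\bf p}|/m_c$ in the quark mechanism. In the $ZZ$ mechanism an expansion in ${\bf p}$ is not possible at all. There the $b\bar b$ pair has the invariant mass $M_Hm_b/(m_b+m_c)\approx95$~GeV, and quark motion carries it across the $Z$ pole.

In this work we remove this approximation. We obtain the complete leading-order P-wave amplitudes of the quark mechanism, Eq.~\eqref{Wlist}, and the resonant $ZZ$ amplitude for any orbital state, Eq.~\eqref{overlap}. The latter includes a parity-violating part, for which we also give a lower bound, Eq.~\eqref{bound}. The top-quark loop and all interference terms are included. To our knowledge these results for $B_c$ mesons are new. Each mechanism is taken at its lowest order in $\alpha_s$ and in $(m_b+m_c)/M_H$.

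\section{General formalism}

Let $s=M_H^2$, $M=m_b+m_c$ and $r=m_c/M$. A bar over a fraction means $\bar r=1-r$. Meson 1 is $(c\bar b)$, with momentum $P$ along the $z$ axis. Meson 2 is $(b\bar c)$, with momentum $Q$. The quark momenta are
\begin{equation}
p_c=rP+p,\quad p_{\bar b}=\bar rP-p,\quad p_{\bar c}=rQ+q,\quad p_b=\bar rQ-q,
\end{equation}
where $p$ and $q$ equal $(0,{\bf p})$ and $(0,{\bf q})$ in the rest frames of their mesons. We measure $p_z$ and $q_z$ along the direction of flight of each meson. The boost gives $p\cdot Q=p_zs/2M$ and $q\cdot P=q_zs/2M$, up to relative terms $O(M^2/s)$. With $k_c=p_c+p_{\bar c}$ and $k_b=p_b+p_{\bar b}$, the virtualities at large $s$ are therefore
\begin{equation}
\label{den}
\begin{gathered}
k_c^2=xys,\quad k_b^2=\bar x\bar ys,\quad (p_b+k_c)^2-m_b^2=xs,\quad (p_{\bar b}+k_c)^2-m_b^2=ys,\\
x=r+p_z/M,\qquad y=r+q_z/M .
\end{gathered}
\end{equation}
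The dependence on $p_z$ and $q_z$ survives as $M_H\to\infty$. We call the propagators with $x=y=r$ {\it frozen}.

Let $\psi_S$ and $R_S$ be the full and radial $1S$ wave functions, and let $v=(\sqrt2G_F)^{-1/2}$. We write
\begin{equation}
\label{width}
{\cal M}=\frac{f^2}{v}{\cal A},\qquad
\Gamma=\frac{f^4}{16\pi v^2M_H}\sum_{\rm pol}|{\cal A}_Y+{\cal A}_Z+{\cal A}_g|^2,\qquad
f^2=\frac{3R_S^2(0)}{\pi M}.
\end{equation}
The three terms are the quark mechanism, the process $H\to ZZ\to(b\bar b)(c\bar c)$, and the same process with two gluons. For the last one we use the heavy-top interaction $(\alpha_s/12\pi v)HG^a_{\mu\nu}G^{a\mu\nu}$ \cite{svvz}.

The mesons are projected out by $v_b\bar u_c\to f\Pi_1\delta_{ij}/12$ and $v_c\bar u_b\to f\Pi_2\delta_{ij}/12$. To first order in $p$,
\begin{equation}
\label{proj}
\Pi_1=\Big(1+\frac{\hat p}{2m_b}\Big)\Gamma_1(\hat P+M)\Big(1+\frac{\hat p}{2m_c}\Big),
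\end{equation}
where $\Gamma_1=\gamma_5$ for spin 0 and $\Gamma_1=\hat\varepsilon$ for spin 1. The projector $\Pi_2$ is analogous. A hat denotes contraction with the Dirac matrices. The colour factor is $4/9$ for gluons and $1/3$ for $Z$ bosons. Up to a common phase, the Feynman rules give
\begin{align}
{\cal A}_Y&=\frac{\pi\alpha_sm_b}{9}\av{\frac1{k_c^2}{\rm Tr}\big\{[\gamma^\mu D(p_b+k_c)+D(-p_{\bar b}-k_c)\gamma^\mu]\Pi_1\gamma_\mu\Pi_2\big\}},\label{FY}\\
{\cal A}_Z&=\frac{M_Z^4}{6v^2s^2}\av{\frac{{\rm Tr}\{\gamma^\mu G_b\Pi_1\gamma_\mu G_c\Pi_2\}}{d_bd_c}},\label{FZ}\\
{\cal A}_g&=-\frac{\alpha_s^2}{27}\av{\frac{k_b\!\cdot\! k_c\,g_{\mu\nu}-k_{c\mu}k_{b\nu}}{k_b^2k_c^2}{\rm Tr}\{\gamma^\mu\Pi_1\gamma^\nu\Pi_2\}}.\label{Fg}
\end{align}
Here $D(k)=(\hat k+m_b)/(k^2-m_b^2)$, and
\begin{equation}
\begin{gathered}
\av{F}=\frac1{\psi_S^2(0)}\int\frac{d{\bf p}}{(2\pi)^3}\int\frac{d{\bf q}}{(2\pi)^3}\psi_1({\bf p})\psi_2({\bf q})F,\\
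d_b=\bar x\bar y-z+i\gamma,\quad d_c=xy-z+i\gamma,\quad z=M_Z^2/s,\quad\gamma=M_Z\Gamma_Z/s .
\end{gathered}
\end{equation}
The $Z$ couplings are $G_q=g_L^q(1-\gamma_5)/2+g_R^q(1+\gamma_5)/2$, with $g_L^q=T_3^q-e_q\sin^2\theta_W$ and $g_R^q=-e_q\sin^2\theta_W$.

The traces reduce to $2\times2$ matrices. Put $\sfp=i\bm\sigma_\perp\!\cdot{\bf p}_\perp$ and $\sfq=i\bm\sigma_\perp\!\cdot{\bf q}_\perp$. Let $\Sigma=\sigma_3$ for spin 0 and $\Sigma=\varepsilon_z+i\bm\sigma_\perp\!\cdot\bm\varepsilon_\perp$ for spin 1. The large components of the two projectors are
\begin{equation}
\label{AB}
A=\Big(1-\frac{p_z-\sfp}{2m_b}\Big)\Sigma_1\Big(1+\frac{p_z-\sfp}{2m_c}\Big),\quad
B=\Big(1+\frac{q_z+\sfq}{2m_c}\Big)\Sigma_2\Big(1-\frac{q_z+\sfq}{2m_b}\Big).
\end{equation}
For a matrix $X=X_0+X_i\sigma_i$ we write $\langle X\rangle=X_0$ and $\tilde X=X_0-X_3\sigma_3$. The calculation in Appendix A gives
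\begin{align}
{\cal A}_Y&=\frac{4\pi\alpha_sm_b}{9s}\av{\frac K{xy}},\label{AY}\\
K&=\frac1{\bar y}\Big\langle\tilde AB\Big[m_b\Big(2+\frac1x-\frac1y\Big)+\sfq\Big(\frac1x+\frac1y\Big)\Big]\Big\rangle\nonumber\\
&+\frac1{\bar x}\Big\langle\Big[m_b\Big(2+\frac1y-\frac1x\Big)-\sfp\Big(\frac1x+\frac1y\Big)\Big]A\tilde B\Big\rangle
-\frac{\langle A(2m_c+\sfp-\sfq)B\rangle}{xy},\label{K}\\
{\cal A}_Z&=-\frac{zM_Z^2}{3v^2}\av{\frac{C_+(A_0B_0-A_3B_3)+C_-(A_0B_3-A_3B_0)}{d_bd_c}},\label{AZ}\\
{\cal A}_g&=\frac{2\alpha_s^2}{27}\av{(A_0B_0-A_3B_3)\Big(\frac1{x\bar y}+\frac1{\bar xy}\Big)},\label{Ag}
\end{align}
where $C_\pm=g_L^bg_L^c\pm g_R^bg_R^c$.

The quark amplitude carries a factor $M^2/s$ that is absent from the other two. It competes with them because it is also proportional to $r^{-3}\approx70$.

The diagrams with the Higgs boson attached to the $c$ line follow from \eqref{AY} by the exchange $A\leftrightarrow B$, $\sfp\leftrightarrow\sfq$, $x\leftrightarrow\bar y$, $m_b\leftrightarrow m_c$. They are suppressed by $(r/\bar r)^4\approx0.01$ and are omitted below. We also omit the direct transition $H\to W^+W^-\to B_c^+B_c^-$, for which $|{\cal A}|=|V_{cb}|^2s/2v^2\approx2\cdot10^{-4}$. Electroweak corrections to the three amplitudes, including the $HZ\gamma$ and $H\gamma\gamma$ vertices, are neglected.

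\subsection{Production of S- and P-states by the quark mechanism}

Take meson 2 in an S-state, so that ${\bf q}=0$ at leading order. Write
\begin{equation}
{\cal A}_Y=-Y\av{W},\qquad Y=\frac{8\pi\alpha_sm_bM}{9r^3s},\qquad W=-\frac{r^3K}{2Mxy}.
\end{equation}
Expanding to first order in ${\bf p}$ (Appendix B), we find
\begin{equation}
\label{W}
\begin{gathered}
W=\Big(1-\frac{3p_z}{2m_c}\Big)W^{(0)}+W^{(1)},\qquad
W^{(0)}=\langle\Sigma_1\Sigma_2\rangle-2r\langle\Sigma_1\tilde\Sigma_2\rangle,\\
W^{(1)}=\frac{\langle(\sfp-p_z)\Sigma_1\Sigma_2\rangle}{2m_b}+\frac{\langle(\sfp\Sigma_1+\Sigma_1\sfp-2p_z\Sigma_1)\tilde\Sigma_2\rangle}{M}.
\end{gathered}
\end{equation}
The term $W^{(1)}$ comes from the numerators and the term with $3p_z/2m_c$ from the denominators. A P-wave amplitude is the derivative of the whole hard amplitude with respect to ${\bf p}$ \cite{kks}, so both terms contribute at leading order.

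For a P-state with orbital polarization ${\bf e}$, the integration replaces ${\bf p}/M$ by $\lambda{\bf e}$, where
\begin{equation}
\lambda=\frac{\sqrt3R_P'(0)}{MR_S(0)} .
\end{equation}
This also fixes the phase of the wave function. For the ${}^3P_J$ states, $e^i\varepsilon^j$ is replaced by $\delta^{ij}/\sqrt3$ for $J=0$, by $i\epsilon^{ijk}e_J^k/\sqrt2$ for $J=1$, and by the symmetric traceless polarization tensor for $J=2$.

Denote by $W_L$ the amplitude for zero helicities, and by $W_T$ the modulus of each of the two transverse amplitudes. The nonzero values are
\begin{equation}
\label{Wlist}
\begin{aligned}
{}^1S_0+{}^1S_0:&\quad W_L=1+2r,\\
{}^3S_1+{}^3S_1:&\quad W_L=1-2r,\qquad W_T=1,\\
{}^1P_1+{}^1S_0:&\quad W_L=-\lambda\Big(1+\frac3{2r}+\frac1{2\bar r}\Big),\\
{}^3P_1+{}^1S_0:&\quad W_L=\frac{\lambda}{\sqrt2\,\bar r},\\
{}^3P_0+{}^3S_1:&\quad W_L=-\sqrt3\,\lambda\Big(1+\frac1{2r\bar r}\Big),\\
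{}^3P_1+{}^3S_1:&\quad W_T=\frac{\lambda(3-r)}{2\sqrt2\,r\bar r},\\
{}^1P_1+{}^3S_1:&\quad W_T=\frac{\lambda}{2\bar r},\\
{}^3P_2+{}^3S_1:&\quad W_L=-\sqrt{\frac32}\,\frac{\lambda(1-2r)}{r},\qquad W_T=\frac{3\lambda}{2\sqrt2\,r}.
\end{aligned}
\end{equation}

These expressions can be checked in two ways. The first two lines, inserted in \eqref{width}, reproduce the $b$-quark terms of Eqs.~(17) and (18) of \cite{belov} at large $M_H$, including their normalization.

The second check is to keep only $W^{(1)}$, which amounts to freezing the propagators. Then $\bar r|W|/\lambda$ equals
\[
\frac{3/2+6\bar r}{\sqrt3},\qquad\frac12,\qquad\Big|\frac12-2\bar r\Big|,\qquad\frac1{\sqrt2}
\]
for ${}^3P_0+{}^3S_1$, ${}^1P_1+{}^3S_1$, ${}^1P_1+{}^1S_0$ and ${}^3P_1+{}^1S_0$. These are the functions $\tilde f_1$, $\tilde f_3$, $\tilde f_4$ and $\tilde f_5$ of \cite{fmm} at zero binding energy, with the relative normalization of the amplitudes ${\cal N}_i$ given there. (The remaining function $f_2$ is printed identical to $f_4$ and does not match.) The ${}^3P_2$ amplitude vanishes in this approximation, as found in \cite{fmm}. Thus the last line of \eqref{Wlist} comes entirely from the propagators, and the earlier zero is not a selection rule.

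\subsection{Production of S- and P-states through $ZZ$ and two gluons}

The coefficients of $A_iB_j$ in \eqref{AZ} and \eqref{Ag} do not depend on the transverse momenta. Integration over the azimuthal angles therefore leaves only mesons of helicity zero. Let $\eta=+1$ for the natural-parity states ${}^3S_1,{}^3P_0,{}^3P_2$, and $\eta=-1$ for ${}^1S_0,{}^1P_1,{}^3P_1$. Only $A_0$ survives in the first case and only $A_3$ in the second. We denote the surviving component by $A_\eta$. Integrated with the wave function over ${\bf p}_\perp$, it gives the leading-twist distribution amplitude $\phi(x)$, normalized to unity for the $1S$ state. Hence
\begin{equation}
\label{conv}
{\cal A}_Z=-\eta_1C_{\eta_1\eta_2}\frac{zM_Z^2}{3v^2}\int dx\,dy\,\frac{\phi_1(x)\phi_2(y)}{d_bd_c}.
\end{equation}
For two vector mesons of one flavour, with a factor of two for the second pairing of the quarks, this reduces to Eq.~(11) of \cite{kln}.

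For $\eta_1=-\eta_2$ the amplitude violates parity. It is large, because the $Z$ boson couples mainly to left-handed quarks and $C_-/C_+=0.85$. In particular, $H\to B_cB_c^*$ proceeds with one unit of orbital angular momentum between the mesons. In the quark and gluon mechanisms this decay is forbidden by parity alone.

Near the nonrelativistic point we have
\begin{equation}
\label{lin}
d_c\simeq r^2-z,\qquad d_b\simeq\frac{\bar r}M(\kappa-p_z-q_z),\qquad\kappa=\frac M{\bar r}(\bar r^2-z+i\gamma).
\end{equation}
The omitted terms give relative corrections $O(|{\bf p}|/M)$ to the integral. Equation \eqref{den} remains accurate near the pole: $k_b^2=\bar r^2s$ is exact at ${\bf p}={\bf q}=0$, and the neglected terms of order $M|{\bf p}|$ and ${\bf p}^2$ are small compared with $M_Z\Gamma_Z\approx228$~GeV$^2$.

For the physical masses $|\kappa|\approx0.4$~GeV, which is less than the typical quark momentum. So $1/d_b$ cannot be expanded in $p_z+q_z$. Since ${\rm Im}\,\kappa>0$, we can use instead
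\begin{equation}
\frac1{\kappa-p_z-q_z}=-i\int_0^\infty d\rho\,e^{i(\kappa-p_z-q_z)\rho}.
\end{equation}
The two momentum integrals now separate. Each becomes a Fourier transform,
\begin{equation}
\chi(\rho)=\frac1{\psi_S(0)}\int\frac{d{\bf p}}{(2\pi)^3}\psi({\bf p})A_\eta({\bf p})e^{-ip_z\rho},
\end{equation}
and we obtain
\begin{equation}
\label{overlap}
{\cal A}_Z=-i\eta_1C_{\eta_1\eta_2}Z_0\int_0^\infty d\rho\,e^{i\kappa\rho}\chi_1(\rho)\chi_2(\rho),\qquad
Z_0=\frac{zM_Z^2M}{3v^2\bar r(z-r^2)} .
\end{equation}
At leading order in the quark velocity $A=\Sigma_1$, and $\chi$ is the coordinate wave function on the decay axis. Only $L_z=0$ contributes there. Up to the phase of the state,
\begin{equation}
\label{chiL}
\chi(\rho)=(-i)^L\sqrt{2L+1}\,\langle L0;S0|J0\rangle\frac{R_{nL}(\rho)}{R_S(0)} .
\end{equation}

Equation \eqref{overlap} has a simple meaning. The resonant boson lives long enough for the $b\bar b$ pair to appear at a distance from the $c\bar c$ pair comparable to the size of the meson. The centrifugal suppression of the wave function at the origin then plays no role. All states with a nonzero Clebsch--Gordan coefficient in \eqref{chiL}, including D-wave and higher ones, are produced at the same order in the velocity as the ground state.

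For P-states we also keep the terms of $A$ linear in ${\bf p}$. They give the leading term for ${}^3P_1$ and fix the decay constants. With $\delta=(1-2r)/(2r\bar r)$, Eq.~\eqref{AB} yields
\begin{equation}
\label{A03}
S=0:\ A_3=1+\delta\frac{p_z}M;\qquad
S=1:\ A_0=\varepsilon_z+\delta\frac{{\bf p}\cdot\bm\varepsilon}M,\quad A_3=-\frac{i({\bf p}\times\bm\varepsilon)_z}{2r\bar rM}.
\end{equation}
On the axis, the transverse gradient of the wave function is proportional to $R_P(\rho)/\rho$ and the longitudinal one to $R_P'(\rho)$. We drop those terms that are both of higher order in the velocity and zero at $\rho=0$ for a smooth wave function. This leaves
\begin{equation}
\label{chi}
\chi_S=\frac{R_S(\rho)}{R_S(0)},\qquad\chi_P=(n_0-in_1M\rho)\frac{R_P(\rho)}{\rho R_P'(0)},
\end{equation}
\begin{equation}
\label{n}
\begin{array}{c|cccc}
&{}^1P_1&{}^3P_0&{}^3P_1&{}^3P_2\\ \hline
n_0/\lambda&\ \delta\ &\ \sqrt3\,\delta\ &\ 1/(\sqrt2\,r\bar r)\ &0\\
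n_1/\lambda&1&1/\sqrt3&0&\sqrt{2/3}
\end{array}
\end{equation}
At small $\rho$ this corresponds to $\phi(x)=n_0\delta_D(x-r)-n_1\delta_D'(x-r)$, where $\delta_D$ is the Dirac function. The values of $n_0$ and the ratios $n_0/n_1$ agree with the tree-level distribution amplitudes of Xu and Yang \cite{xy}.

The gluon kernel has no pole near $x=y=r$ and can be expanded. At $y=r$ it equals $(2/r\bar r)[1-(x-r)\delta+\dots]$. Therefore
\begin{equation}
\label{Agn}
{\cal A}_g=\eta_1\frac{4\alpha_s^2}{27r\bar r}(n_0-n_1\delta)\quad\text{for }\eta_1=\eta_2,
\end{equation}
and ${\cal A}_g=0$ otherwise. For an S-state, $n_0=1$ and $n_1=0$.

The absorptive part of ${\cal A}_Z$ can be bounded without the approximations \eqref{lin} and \eqref{chi}. We have
\begin{equation}
{\rm Im}\frac1{d_bd_c}=\frac{\gamma\,(2z-xy-\bar x\bar y)}{|d_bd_c|^2}>0\qquad(0\le x,y\le1),
\end{equation}
because $xy+\bar x\bar y\le1$ and $2z=1.06$. Hence the amplitude \eqref{conv} cannot vanish for nonnegative distribution amplitudes. As $\gamma\to0$, this kernel tends to
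\[
\pi\frac{\delta_D(\bar x\bar y-z)}{z-xy}+\pi\frac{\delta_D(xy-z)}{z-\bar x\bar y}\ \ge\ \frac\pi z\,\delta_D(\bar x\bar y-z).
\]
For nonnegative $\phi_{1,2}$ and in the narrow-width limit, the tree-level width thus satisfies
\begin{equation}
\label{bound}
\Gamma(H\to B_c^+B_c^{*-})\ge\frac{\pi f_{B_c}^2f_{B_c^*}^2M_Z^4C_-^2}{144\,v^6M_H}\Phi^2(z),\qquad
\Phi(z)=\int dx\,dy\,\phi_1(x)\phi_2(y)\delta_D(\bar x\bar y-z).
\end{equation}

\subsection{Parameters in the decay widths}

We take $M_H=125.1$, $M_Z=91.19$, $\Gamma_Z=2.495$ and $v=246.2$~GeV, and $\sin^2\theta_W=0.231$. The quark masses are $m_c=1.55$ and $m_b=4.88$~GeV, as in \cite{belov}. We use $\alpha_s(rM_H)=0.142$ in ${\cal A}_Y$ and $\alpha_s(M_H/2)=0.125$ in ${\cal A}_g$. The Buchm\"uller--Tye potential gives $R_S^2(0)=1.642$~GeV$^3$ and $R_P'^2(0)=0.201$~GeV$^5$ \cite{eq}. It follows that
\begin{equation}
\begin{gathered}
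r=0.2411,\quad z=0.5313,\quad\lambda=0.0942,\quad\delta=1.415,\quad Y=0.0568,\\
C_+=-0.1582,\quad C_-=-0.1345,\quad Z_0=0.435~{\rm GeV},\quad\kappa=(0.378+0.123i)~{\rm GeV}.
\end{gathered}
\end{equation}
The prefactor of the width in \eqref{width} is $1.56\cdot10^{-10}$~GeV.

The overlap integral also needs the shapes of the wave functions. We model them by
\[
R_S=R_S(0)e^{-\beta_S^2\rho^2/2},\qquad R_P=R_P'(0)\rho\,e^{-\beta_P^2\rho^2/2}.
\]
Normalization requires $R_S^2(0)=4\beta_S^3/\sqrt\pi$ and $R_P'^2(0)=8\beta_P^5/(3\sqrt\pi)$, so $\beta_S=0.899$~GeV and $\beta_P=0.669$~GeV. With $\beta^2=(\beta_1^2+\beta_2^2)/2$, the integral in \eqref{overlap} equals $n_0I_0-in_1MI_1$, where
\begin{equation}
I_0=\frac{\sqrt\pi}{2\beta}\sum_{k=0}^\infty\frac{(i\kappa/2\beta)^k}{\Gamma(1+k/2)},\qquad I_1=\frac{1+i\kappa I_0}{2\beta^2}.
\end{equation}
Six terms of the series suffice. For S+S they give $I_0=(0.877+0.202i)$~GeV$^{-1}$. For S+P they give $I_0=(0.974+0.254i)$~GeV$^{-1}$ and $I_1=(0.624+0.269i)$~GeV$^{-2}$. The resulting amplitudes are listed in Table~\ref{tb1}.

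\begin{table}[h]
\caption{Amplitudes in units of $10^{-2}$. The first state is meson 1. The last column refers to each of the two transverse polarizations, and the other columns to helicity zero.}
\label{tb1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Final state&${\cal A}_Y$&${\cal A}_g$&${\cal A}_Z$&$YW_T$\\ \hline
${}^1S_0+{}^1S_0$&$-8.41$&$-1.27$&$1.39-6.04i$&--\\
${}^3S_1+{}^3S_1$&$-2.94$&$1.27$&$-1.39+6.04i$&5.68\\
${}^3S_1+{}^1S_0$&0&0&$-1.18+5.13i$&--\\
${}^1P_1+{}^1S_0$&4.22&0&$-2.37-2.01i$&--\\
${}^3P_0+{}^1S_0$&0&0&$0.93+1.87i$&--\\
${}^3P_1+{}^1S_0$&$-0.50$&$-0.46$&$0.64-2.44i$&--\\
${}^3P_2+{}^1S_0$&0&0&$1.81+0.78i$&--\\
${}^1P_1+{}^3S_1$&0&0&$-2.01-1.71i$&0.35\\
${}^3P_0+{}^3S_1$&3.46&0.19&$1.10+2.20i$&--\\
${}^3P_1+{}^3S_1$&0&0&$0.54-2.08i$&2.85\\
${}^3P_2+{}^3S_1$&1.41&$-0.14$&$2.13+0.91i$&2.35
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Numerical results and conclusion}

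The widths are given in Table~\ref{tb2}. With frozen propagators our parameters give nearly the same S+S widths and the same S+P sum as the nonrelativistic results of \cite{fmm}. The changes in the other columns are therefore due to the amplitudes.

\begin{table}[h]
\caption{Leading-order widths in units of $10^{-14}$~GeV for one charge assignment. For two different mesons the conjugate channel has the same width. The second column is the nonrelativistic result of \cite{fmm}. As there, ${}^1P_1$--${}^3P_1$ mixing is neglected.}
\label{tb2}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Final state&Ref.~\cite{fmm}&Quark, frozen&Quark, complete&$ZZ$ only&Total\\ \hline
${}^1S_0+{}^1S_0$&125&110&110&60&164\\
${}^3S_1+{}^3S_1$&125&114&114&60&172\\
${}^3S_1+{}^1S_0$&--&0&0&43&43\\ \hline
${}^1P_1+{}^1S_0$&0.77&0.80&28&15&12\\
${}^3P_0+{}^1S_0$&0&0&0&6.8&6.8\\
${}^3P_1+{}^1S_0$&0.32&0.39&0.39&9.9&9.5\\
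${}^3P_2+{}^1S_0$&0&0&0&6.0&6.0\\
${}^1P_1+{}^3S_1$&0.16&0.39&0.39&11&11\\
${}^3P_0+{}^3S_1$&9.81&9.5&19&9.4&43\\
${}^3P_1+{}^3S_1$&0.87&0.77&25&7.2&33\\
${}^3P_2+{}^3S_1$&0&0&20&8.3&37\\ \hline
Sum of S+P&11.9&11.8&93&74&157
\end{tabular}
\end{ruledtabular}
\end{table}

In the quark mechanism, the momentum dependence of the propagators increases the widths for ${}^1P_1+{}^1S_0$ and ${}^3P_1+{}^3S_1$ by factors of about 35 and 33, and the S+P sum by a factor of 8. These factors depend only on $m_c/m_b$. The boson mechanisms raise the last factor to 13 and increase the $B_cB_c$ and $B_c^*B_c^*$ widths by about one half.

The small $ZZ$ estimate of \cite{fmm} can be traced to its normalization. With frozen propagators and $\Gamma_Z=0$, Eq.~\eqref{conv} gives
\begin{equation}
\Gamma^{ZZ}_{\rm frozen}(B_cB_c)=\frac{(4\pi\alpha)^3M_Z^2M_H^3|\psi_S(0)|^4(4C_+)^2}{16\pi M^2\sin^62\theta_W\,(r^2s-M_Z^2)^2(\bar r^2s-M_Z^2)^2}.
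\end{equation}
The formula in \cite{fmm} takes this form at large $M_H/M$ once its propagators are squared, as the dimension requires, except that it has $\alpha^3$ in place of $e^6=(4\pi\alpha)^3$. Our normalization agrees with \cite{kln}. The frozen $ZZ$ width is in fact more than four times the quark one. Quark motion reduces it by a factor of about eight, to the value in Table~\ref{tb2}.

The cleanest prediction is for $H\to B_cB_c^*$, to which the quark and gluon mechanisms do not contribute at any order in $\alpha_s$. We replace $f$ by the lattice value $f_{B_c}=0.427(6)$~GeV \cite{hpqcd}, set $f_{B_c^*}=f_{B_c}$, and take $\Gamma_H=4.1$~MeV. Adding the two charge states, we find
\begin{equation}
\label{BR}
{\cal B}(H\to B_c^\pm B_c^{*\mp})\approx1.2\cdot10^{-10}.
\end{equation}

The bound \eqref{bound} shows how sensitive this number is to the shape of the wave function. Its right-hand side is $3.3\cdot10^{-14}\,\Phi^2(z)$~GeV. For the family $\phi(x)=n(n+1)x\bar x^{n-1}$, direct integration gives
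\[
\Phi(z)=n^2(n+1)^2z^{n-1}\big[-(1+z)\ln z-2(1-z)\big].
\]
For $n=6$, the fraction $\bar x$ has mean 0.75 and standard deviation 0.14, close to the Gaussian model. Under leading-logarithmic evolution \cite{erbl}, the first two Gegenbauer moments scale as $\alpha_s^{32/69}$ and $\alpha_s^{50/69}$. From 2~GeV to $M_H/2$ the coupling is multiplied by 0.42, and the mean and deviation become 0.67 and 0.20. This is close to $n=4$, for which they are 0.67 and 0.18. The two models give $\Phi(z)=2.32$ and $1.86$, and lower bounds on the branching fraction of $0.85\cdot10^{-10}$ and $0.55\cdot10^{-10}$. We therefore assign an uncertainty of about a factor of two to \eqref{BR}.

The other entries of Table~\ref{tb2} are leading-order estimates with at least this uncertainty. The overlap formula has corrections of first order in the quark velocity, which affect its phase and hence the interference. Evolution has not been applied to the P-wave distribution amplitudes and is expected to lower their $ZZ$ contributions. The one-loop correction to the quark mechanism is known only for two S-wave mesons, where it multiplies the width by 1.3--2.3 \cite{belov}, and it is not included here. Nor have we calculated the $O({\bf p}^2)$ corrections. By \eqref{den}, they too receive contributions from the propagators that are absent from \cite{belov,fmm}.

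The branching fractions remain below the reach of the high-luminosity LHC, which will produce about $3.5\cdot10^8$ Higgs bosons \cite{review}. Since the $ZZ$ amplitude is comparable to the quark one, these decays cannot be interpreted in terms of the heavy-quark Yukawa couplings alone.

\appendix

\section{Calculation of the traces}

We use the representation $\gamma^0=\tau_1$, $\gamma^3=i\tau_2$, $\gamma^{1,2}=i\tau_3\sigma_{1,2}$, $\gamma_5=-\tau_3\sigma_3$. The Pauli matrices $\tau_i$ act on the block indices. At leading power,
\begin{equation}
\hat P=\sqrt s\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\hat Q=\sqrt s\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\hat p_\perp=-\tau_3\sfp,\quad\hat q_\perp=-\tau_3\sfq .
\end{equation}
A $2\times2$ matrix obeys $\sigma_1X\sigma_1+\sigma_2X\sigma_2=2\tilde X$. For a Dirac matrix with blocks $X_{ij}$ this gives
\begin{equation}
\label{contr}
\gamma^\mu X\gamma_\mu=2\begin{pmatrix}X_{22}+\tilde X_{11}&-\tilde X_{12}\\-\tilde X_{21}&X_{11}+\tilde X_{22}\end{pmatrix}.
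\end{equation}
In the rest frame of meson 1,
\[
\Gamma_1(\hat P+M)=M\begin{pmatrix}-1\\1\end{pmatrix}\Sigma_1\begin{pmatrix}1&1\end{pmatrix},\qquad
\hat p=\begin{pmatrix}-\sfp&-p_z\\p_z&\sfp\end{pmatrix}.
\]
The lower left block of \eqref{proj} is therefore $MA$, with $A$ given by \eqref{AB}. The boost multiplies this block by $\sqrt s/M$ and the upper right block by $M/\sqrt s$, which makes the latter negligible. The Dirac equations $(\hat p_{\bar b}+m_b)\Pi_1=0$ and $\Pi_1(\hat p_c-m_c)=0$ fix the diagonal blocks. Treating meson 2 in the same way, we have
\begin{equation}
\Pi_1=\begin{pmatrix}-(m_b-\sfp)A/\bar x&0\\ \sqrt sA&A(m_c+\sfp)/x\end{pmatrix},\quad
\Pi_2=\begin{pmatrix}B(m_b+\sfq)/\bar y&\sqrt sB\\0&-(m_c-\sfq)B/y\end{pmatrix}.
\end{equation}

The numerators of the two quark propagators in \eqref{FY} are
\begin{equation}
N_1=\begin{pmatrix}m_b-\sfp&\sqrt s\\x\sqrt s&m_b+\sfp\end{pmatrix},\qquad
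N_2=\begin{pmatrix}m_b+\sfq&-y\sqrt s\\-\sqrt s&m_b-\sfq\end{pmatrix}.
\end{equation}
Put $X=N_1\Pi_1$ and $X'=\Pi_2N_2$. The blocks that contribute to the traces at order $sM$ are
\[
X_{11}=sA,\quad X_{21}=\frac{\sqrt s}{\bar x}[(\bar x-x)m_b+\sfp]A,\quad
X'_{11}=-sB,\quad X'_{12}=\frac{\sqrt s}{\bar y}B[(\bar y-y)m_b-\sfq].
\]
Using \eqref{contr} and $\langle\tilde UV\rangle=\langle U\tilde V\rangle$, we find
\begin{align}
\frac{{\rm Tr}\{\gamma^\mu X\gamma_\mu\Pi_2\}}{4s}&=\frac{\langle\tilde AB(m_b+\sfq)\rangle}{\bar y}-\frac{\langle A(m_c-\sfq)B\rangle}y-\frac{\langle[(\bar x-x)m_b+\sfp]A\tilde B\rangle}{\bar x},\\
\frac{{\rm Tr}\{\Pi_1\gamma_\mu X'\gamma^\mu\}}{4s}&=\frac{\langle(m_b-\sfp)A\tilde B\rangle}{\bar x}-\frac{\langle A(m_c+\sfp)B\rangle}x-\frac{\langle\tilde AB[(\bar y-y)m_b-\sfq]\rangle}{\bar y}.
\end{align}
Dividing the first line by $x$ and the second by $y$, and adding them, gives \eqref{K}.

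In \eqref{FZ} and \eqref{Fg} only the large blocks are needed. The terms $k^\mu k^\nu/M_Z^2$ of the $Z$ propagators are suppressed by the quark masses. The term $k_{c\mu}k_{b\nu}$ vanishes because $\hat P\hat k_b\hat Q=0$. The matrix $\gamma_5$ equals $\sigma_3$ in the lower block and $-\sigma_3$ in the upper one. Hence \eqref{contr} gives
\begin{equation}
{\rm Tr}\{\gamma^\mu G_b\Pi_1\gamma_\mu G_c\Pi_2\}=-2s\big[g_L^bg_L^c(A_0-A_3)(B_0+B_3)+g_R^bg_R^c(A_0+A_3)(B_0-B_3)\big],
\end{equation}
which yields \eqref{AZ}. Setting $g_L=g_R=1$ and $k_b\cdot k_c=(x\bar y+\bar xy)s/2$ yields \eqref{Ag}.

\section{Explicit form of the P-wave quark amplitudes}

Set $M=1$, $y=r$, $\sfq=0$, $B=\Sigma_2$ and $x=r+p_z$. To first order in ${\bf p}$,
\begin{equation}
\begin{gathered}
K=\Big(4+\frac{2p_z}{\bar r}\Big)\langle A\tilde B\rangle-\frac{2\langle\sfp A\tilde B\rangle}{r\bar r}-\frac2r\Big(1-\frac{p_z}r\Big)\langle AB\rangle-\frac{\langle A\sfp B\rangle}{r^2},\\
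A=(1+p_z\delta)\Sigma_1+\frac{\sfp\Sigma_1}{2\bar r}-\frac{\Sigma_1\sfp}{2r},\qquad W=-\frac r2\Big(1-\frac{p_z}r\Big)K .
\end{gathered}
\end{equation}
Multiplying out gives \eqref{W}. The two diagrams are equal at ${\bf p}=0$, and their denominators are $x^2y$ and $xy^2$. The denominators thus supply the factor $1-3p_z/2r$.

The remaining traces follow from $\{\sfp,\sigma_3\}=0$ and
\[
\sfp\,(i\bm\sigma_\perp\!\cdot\bm\varepsilon_\perp)=-{\bf p}_\perp\!\cdot\bm\varepsilon_\perp-i\sigma_3({\bf p}\times\bm\varepsilon)_z .
\]
Let ${\bf n}$ be a transverse polarization vector of meson 2. The part of $W$ linear in ${\bf p}$ is
\begin{equation}
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
\Sigma_2&\text{meson 1 of spin 0}&\text{meson 1 of spin 1}\\ \hline
\sigma_3&-\Big(1+\dfrac3{2r}+\dfrac1{2\bar r}\Big)p_z&-\dfrac{i({\bf p}\times\bm\varepsilon)_z}{2\bar r}\\
1&0&-\Big(\dfrac3{2r}-3\Big)p_z\varepsilon_z-\Big(2+\dfrac1{2\bar r}\Big){\bf p}\cdot\bm\varepsilon\\
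i\bm\sigma\cdot{\bf n}&\dfrac{i({\bf p}\times{\bf n})_z}{2\bar r}&\dfrac{3p_z\,\bm\varepsilon\cdot{\bf n}}{2r}+\dfrac{p_z\,\bm\varepsilon\cdot{\bf n}-\varepsilon_z\,{\bf p}\cdot{\bf n}}{2\bar r}
\end{array}
\end{equation}
Write $p^i\varepsilon^j\to\lambda t^{ij}$. For $J=0$, $t^{ij}=\delta^{ij}/\sqrt3$. For helicity zero, $t^{xy}=-t^{yx}=i/\sqrt2$ when $J=1$, and $t^{zz}=\sqrt{2/3}$, $t^{ii}=0$ when $J=2$. For transverse polarization with ${\bf n}$ along $x$, up to a phase, $t^{zx}=-t^{xz}=1/\sqrt2$ when $J=1$ and $t^{zx}=t^{xz}=1/\sqrt2$ when $J=2$. These substitutions give \eqref{Wlist}. Applied to \eqref{A03}, they give \eqref{n}.

\end{document}
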